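\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\fin}{\mathcal{FIN}}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rad}{rad}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\begin{document}

\title[Nil-groups and lower algebraic K-theory.]{Hyperbolic lattices, exponents of Nil-groups, and lower algebraic K-theory.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $G$ any finite group and $\alpha$ any automorphism of $G$, we show that $NK_0(\Z G,\alpha)$ and $NK_1(\Z G,\alpha)$ have exponent exactly $|G|/\rad|G|$. We determine $NK_1(\Z G)$ up to isomorphism, apart from its $2$-primary part for certain metacyclic Sylow $2$-subgroups. This gives the exponent of the Nil part of $Wh(\Gamma)$ and $\tilde K_0(\Z\Gamma)$ for every word hyperbolic group and every lattice in $O^+(3,1)$. For lattices which are generated by reflections or preserve orientation, it gives the Nil part of $Wh(\Gamma)$ explicitly.
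\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a discrete group, and denote by $\Nil_i(\Gamma)$ the cokernel of the assembly map $H_i^\Gamma(E_{\fin}(\Gamma);\mathbb K\Z^{-\infty})\to K_i(\Z\Gamma)$ for the family of finite subgroups. When the Farrell-Jones conjecture holds, this cokernel is built out of the Farrell Nil-groups
\[
NK_j(\Z G,\alpha)=\ker\big(K_j(\Z G_\alpha[t])\to K_j(\Z G)\big),
\]
where $G$ is a finite group and $\alpha$ an automorphism of $G$. For $\alpha=1$ these are the Bass Nil-groups $NK_j(\Z G)$. We write $C_m$ for the cyclic group of order $m$, and $D_m$ for the dihedral group of order $2m$.

Lafont and Ortiz \cite{LO1} computed the lower algebraic $K$-theory of the lattice $\Gamma_3=O^+(3,1)\cap GL(4,\Z)$. In particular they found $\Nil_i(\Gamma_3)\cong\bigoplus_\infty\Z/2$ for $i=0,1$, where $\bigoplus_\infty$ denotes a countably infinite sum. They went on to treat the $32$ hyperbolic $3$-simplex reflection groups \cite{LO2} and, with Magurn, all reflection lattices in $O^+(3,1)$ \cite{LMO}. Those answers contain the groups $NK_i(\Z D_m)$ as unknowns. Already for $NK_1(\Z D_4)$, which enters for seven of the simplex groups, Weibel's calculation \cite{W2} leaves three possibilities (see \cite[Remark 1.4]{LPW}).

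For general $G$ and $i=0,1$, the Nil-groups vanish when $|G|$ is square-free \cite{Ha}, \cite{HL}, \cite{JR}. Nicholson \cite{Ni} has proved the converse for $G$ abelian and $\alpha=1$. The exponent of $NK_i(\Z G,\alpha)$ is finite, by Connolly and Prassidis \cite{CP} for $i=0$, and by recent work of Chinburg, Pappas and Taylor \cite{CPT} for all $i$. The latter paper gives upper bounds when $\alpha=1$, and raises the problem of finding bounds in the twisted case.

In this paper we find the exact exponent in degrees $0$ and $1$. Section 2 reduces the geometric statement to statements about finite groups, and Section 3 collects some tools. In Section 4 we prove the upper bound, using induction and topological cyclic homology. In Section 5 we show that it is attained on a polynomial analogue of the Swan subgroup. Section 6 produces the cyclic summands of smaller order.

Write $\rad n$ for the product of the primes dividing $n$, and set
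\[
\delta(G)=|G|/\rad|G|,\qquad \mathcal N(n)=\bigoplus_{d\mid n}\bigoplus_\infty\Z/d .
\]
For an infinite group $\Gamma$, let $\delta(\Gamma)$ be the least common multiple of the $\delta(G)$, where $G$ ranges over the finite subgroups of $\Gamma$ with infinite normalizer.

\begin{theorem}\label{main}
Let $\Gamma$ be a lattice in $O^+(3,1)$ or an infinite word hyperbolic group. Then
\[
Wh(\Gamma)\cong F_1\oplus\Nil_1(\Gamma),\qquad \tilde K_0(\Z\Gamma)\cong F_0\oplus\Nil_0(\Gamma),
\]
where $F_i$ is the finitely generated contribution of the finite subgroups, and both $\Nil_0(\Gamma)$ and $\Nil_1(\Gamma)$ have exponent exactly $\delta(\Gamma)$. If $\Gamma$ is a lattice in $O^+(3,1)$ which is generated by reflections, or which preserves orientation, then
\[
\Nil_1(\Gamma)\cong\mathcal N(\delta(\Gamma)).
\]
\end{theorem}

For reflection lattices the groups $F_i$ are analyzed in \cite{LO2}, \cite{LMO}. One has $\delta(\Gamma_3)=2$, while for the seven simplex groups above we get $\Nil_1(\Gamma)\cong\bigoplus_\infty(\Z/2\oplus\Z/4)$. Theorem \ref{main} rests on the following two results.

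\begin{theorem}\label{exp}
For every finite group $G$ and every automorphism $\alpha$, the groups $NK_0(\Z G,\alpha)$ and $NK_1(\Z G,\alpha)$ have exponent exactly $\delta(G)$. In particular, each of them vanishes if and only if $|G|$ is square-free.
\end{theorem}

\begin{theorem}\label{iso}
For every finite group $G$, the groups $NK_1(\Z G)$ and $\mathcal N(\delta(G))$ have isomorphic odd torsion. Suppose that a Sylow $2$-subgroup of $G$ is cyclic, or has order $4$, or has a subquotient isomorphic to $C_2^3$, $D_4$ or the quaternion group $Q_8$. Then
\[
NK_1(\Z G)\cong\mathcal N(\delta(G)).
\]
This applies to all cyclic and all dihedral groups; for instance $NK_1(\Z D_4)\cong\bigoplus_\infty(\Z/2\oplus\Z/4)$.
\end{theorem}

The Sylow $2$-subgroups left out of Theorem \ref{iso} are all metacyclic. We do not know whether the conclusion holds for all of the corresponding groups. For $NK_0$, and for $\alpha\ne1$, we determine the exponent but not the isomorphism type, unless $\delta(G)$ is square-free.

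\section{The computation of $\Nil_i(\Gamma)$, $i=0,1$}

In this section we deduce Theorem \ref{main} from Theorems \ref{exp} and \ref{iso}. We will use a theorem of Lafont, Prassidis and Wang \cite[Theorem C]{LPW}: if $NK_i(\Z G,\alpha)$ has finite exponent, then it is isomorphic to $\bigoplus_\infty A$ for some finite abelian group $A$.

\begin{proof}[Proof of Theorem \ref{main}]
The Farrell-Jones conjecture holds for $\Gamma$ in degrees $\le1$ \cite{FJ}, \cite{BFJP}, \cite{BLR}. Hence \cite[Corollary 3.3]{LO2} gives
\[
K_i(\Z\Gamma)\cong H_i^\Gamma(E_{\fin}(\Gamma);\mathbb K\Z^{-\infty})\oplus\bigoplus_V\Nil_i(V),
\]
where $V$ ranges over the conjugacy classes of maximal infinite virtually cyclic subgroups of hyperbolic type. The cusp groups contribute nothing, by \cite{Pe}. The first summand is finitely generated, since $E_{\fin}(\Gamma)$ has a cocompact model, and it contains the subgroup one divides out to form $Wh$ or $\tilde K_0$.

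Let $G$ be the maximal finite normal subgroup of $V$. Either $V=G\rtimes_\alpha\Z$ and $\Nil_i(V)\cong NK_i(\Z G,\alpha)\oplus NK_i(\Z G,\alpha^{-1})$, or $V$ contains $G\rtimes_\alpha\Z$ with index two and $\Nil_i(V)\cong NK_i(\Z G,\alpha)$; see \cite{DKR}, \cite{DQR}. So $\Nil_i(V)$ has exponent $\delta(G)$. A finite subgroup with infinite normalizer commutes with an element of infinite order. It therefore lies in one of these groups $G$ up to conjugacy, unless that element is parabolic, in which case the subgroup has order at most two. This proves the statement about exponents.

For the last statement it suffices to show $NK_1(\Z G,\alpha)\cong\mathcal N(\delta(G))$ for each $V$. Here $V$ is the stabilizer of a geodesic, and $G$ is its pointwise stabilizer. If $\Gamma$ preserves orientation, then $G$ is cyclic and $\alpha=1$, so Theorem \ref{iso} applies.

If $\Gamma$ is generated by reflections, then $G$ is trivial, $C_2$, or some $D_m$. When $\delta(G)\le2$ we are done by Theorem \ref{exp} and \cite{LPW}. So assume that $G=D_m$ with $m\ge4$. The geodesic extends an edge of a fundamental polyhedron, and this edge is compact because $V$ is infinite. The stabilizer of either endpoint is $D_m\times C_2$, $[3,4]$ or $[3,5]$, and so contains the point reflection. The product of the two point reflections centralizes $G$, and translates by twice the length of the edge. No element of $V$ has a shorter translation length, since the two endpoints lie in different orbits. Hence we can take $\alpha=1$, and Theorem \ref{iso} applies again.
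\end{proof}

\section{Some tools}

For a graded ring $B=B_0\oplus B_+$, put $N_i(B)=\ker(K_i(B)\to K_i(B_0))$. These groups vanish for twisted polynomial rings over regular rings. If $I,J$ are homogeneous ideals with $I\cap J=0$, then for $i=0,1$ there is a natural Mayer-Vietoris sequence \cite[\S3, \S6]{Mi}
\begin{multline}\label{MV}
N_{i+1}(B)\to N_{i+1}(B/I)\oplus N_{i+1}(B/J)\to N_{i+1}(B/(I+J))\\
\xrightarrow{\ \partial\ }N_i(B)\to N_i(B/I)\oplus N_i(B/J).
\end{multline}

From now on $V=G\rtimes_\alpha\langle t\rangle$. We write $|v|\in\Z$ for the degree of $v\in V$ in $t$, and $C(v)$ for its centralizer. Let $V^+$ be the monoid of elements of degree $\ge0$, so that $N_i(RV^+)=NK_i(RG,\alpha)$. Every finite index subgroup of $V$ has the same form as $V$.

\subsection{Coefficients and induction.}
Let $\Z_p$ be the ring of $p$-adic integers, and let $W=\Z_p[\mu_r]$ with $r$ prime to $p$.

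\begin{lemma}\label{coeff}
For $i=0,1$ we have $N_i(\Z V^+)\cong\bigoplus_{p\mid|G|}N_i(\Z_pV^+)$. The group $N_i(WV^+)$ is a $\Z_{(p)}$-module, and $N_i(\Z_pV^+)$ injects into it.
\end{lemma}

\begin{proof}
The first assertion follows from the localization-completion sequence \cite[V.7]{W3}, because $\Z[1/|G|]G$ and $\Q_pG$ are regular.

For a graded $R$-algebra $B$, the homomorphism sending $b\in B_m$ to $bT^m\in B[T]$ embeds $N_i(B)$ naturally in $NK_i(B)$. The latter is a continuous module over the big Witt vectors $1+TR[[T]]$, and is a $\Z_{(p)}$-module if $R$ is a $\Z_{(p)}$-algebra \cite{W1}. Since $W$ is unramified, some Witt vector $w$ over $W$ has as its norm the identity element of the Witt ring of $\Z_p$. By the projection formula, multiplication by $w$ followed by the transfer is left inverse to $NK_i(B)\to NK_i(W\otimes_{\Z_p}B)$.
\end{proof}

\begin{lemma}\label{ind}
Let $m$ be an integer. Suppose that, in the representation ring over $W[1/p]$ of a finite quotient of $V$, we have $m=\sum_j\Ind_{U_j}^V\chi_j$. Then for $i=0,1$, the group $m\,N_i(WV^+)$ lies in the sum of the images of the $N_i(WU_j^+)$.
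\end{lemma}

\begin{proof}
By a theorem of Swan \cite[(39.10)]{CR}, the class of a lattice over a discrete valuation ring in the Grothendieck group is determined by its character. So the representation ring acts on $K_i(WV)$ by tensor product, and Frobenius reciprocity gives $mx=\sum\Ind(\chi_j\cdot\mathrm{Res}\,x)$. Now $N_i(WV^+)$ embeds in $K_i(WV)$ \cite{FH}, and these subgroups are preserved by tensor products and by induction. They are also preserved by restriction, because the bimodule $WV^+\otimes_{WU^+}W[U\cap G]$ has a finite filtration by degree, on whose quotients the elements of positive degree act as zero.
\end{proof}

\subsection{Logarithms.}\label{log}
For $R=\Z$ or $\Z_p$, the logarithm series defines a homomorphism from $N_1(RV^+/t^\ell)$ to $HH_0(\Q\otimes RV^+/t^\ell)$, compare \cite[Chapter 2]{Ol}. In positive degrees, the target has as basis the conjugacy classes $[\gamma]$ of $V$ with $|\gamma|<\ell$.

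The lowest non-zero homogeneous component of $\log x$ has coefficients in $R$. Indeed, if $x=1+b+(\text{higher terms})$ with $b$ homogeneous, then $\log x$ begins with $[b]$. If $[b]=0$, then $b$ is a sum of commutators, and can be removed using the relation $1+uv=1+vu$ in $K_1$.

\subsection{Symbols.}
We write $K_2$ additively. If $a,b$ commute and $1-ab$ is a unit, we have the Dennis-Stein symbol $\langle a,b\rangle$, which equals $\{1-ab,b\}$ when $b$ is a unit. We use the standard relations (see \cite[III.5.11]{W3})
\[
\langle a,b\rangle+\langle a',b\rangle=\langle a+a'-aba',b\rangle,\qquad
\langle a,bc\rangle=\langle ab,c\rangle+\langle ca,b\rangle .
\]
The second also holds for non-commuting $a,b,c$ with $abc=bca=cab=0$.

\begin{lemma}\label{sq}
Let $I$ be a square-zero ideal in a ring $B$. Suppose that $HH_1(B,I)$ is generated by cycles $a_j\otimes b_j$, where $a_j\in I$ commutes with $b_j\in B$. Then the kernel of $K_2(B)\to K_2(B/I)$ is generated by the $\langle a_j,b_j\rangle$ and the $\langle a,a'\rangle$ with $a,a'\in I$.
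\end{lemma}

\begin{proof}
Since $B\times_{B/I}B\cong B\ltimes I$, the kernel is the image of $K_2(B\ltimes I,I)$ \cite[\S6]{Mi}. For a split square-zero extension there is an exact sequence
\[
I\otimes I\to K_2(B\ltimes I,I)\to HH_1(B,I),
\]
in which $a\otimes a'\mapsto\langle a,a'\rangle$ and $\langle a,b\rangle\mapsto\pm a\otimes b$. See \cite{Ka}, or the first two layers of the tower in \cite{LM}.
\end{proof}

We will also use that the cyclic bar construction of $V^+$ is, in positive degrees, equivalent to that of $V$, hence to
\begin{equation}\label{loops}
Y=\coprod_{[\gamma],\,|\gamma|>0}BC(\gamma)\subset LBV .
\end{equation}
This is well known for $\mathbb N\subset\Z$, and follows in general by pulling back along the fibration $B^{cy}V\to B^{cy}\Z$.

\section{An upper bound for the exponent}

In this section we show that $\delta(G)$ annihilates both Nil-groups. As in \cite{HL} and \cite{CPT}, induction reduces the problem to cyclic groups. We begin with two results on finite coefficient rings, which will handle the cyclic case.

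\begin{proposition}\label{red}
For any $V$ and any $j\ge1$, the map $N_2(\Z/p^{j+1}[V^+])\to N_2(\Z/p^j[V^+])$ is onto, and its kernel is annihilated by $p$.
\end{proposition}

\begin{proof}
Let $B=\Z/p^{j+1}[V^+]$ and $I=p^jB$. Then $HH_1(B,I)=H_1(B^{cy}V^+;\F_p)$ is a sum of first homology groups of centralizers. It is generated by the cycles $p^j\gamma h^{-1}\otimes h$ with $h\in C(\gamma)$ and $0\le|h|\le|\gamma|$. Since $p\langle a,b\rangle=\langle pa,b\rangle=0$ for $a\in I$, Lemma \ref{sq} shows that $p$ annihilates the kernel.

The obstruction to lifting an element lies in the positive degree part of $K_1(B,I)\cong I/[B,I]$. It is therefore represented by $u=1+p^j\sum c_\gamma\gamma$, where the $\gamma$ are pairwise non-conjugate of positive degree, and $0<c_\gamma<p$. The unit $u$ is trivial in $K_1(B)$. So its class in $N_1(\Z_pV^+/t^\ell)$ is also represented by a unit congruent to $1$ modulo $p^{j+1}$, and all coefficients of $\log u$ are divisible by $p^{j+1}$. But for $\gamma$ of least degree and $\ell$ large, the coefficient of $[\gamma]$ is $p^jc_\gamma$. Hence the sum is empty.
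\end{proof}

\begin{proposition}\label{charp}
Let $V=C_r\times(C_q\rtimes_\alpha\Z)$, where $r$ is prime to $p$, and both $q$ and the order of $\alpha$ are powers of $p$. Then $q\,N_2(\F_pV^+)=0$.
\end{proposition}

The proof uses a description of topological cyclic homology in the spirit of \cite[\S1.4]{HN}. Let $\mathbb M$ be the monoid of self-maps $z\mapsto az^{p^k}$ of the circle $\mathbb T$. It acts on the right of any free loop space. The suspension spectrum of a right $\mathbb M$-space $Y$ is a $p$-cyclotomic spectrum (see \cite[IV.3]{NS}, \cite{McC}), and we set
\[
\mathcal T(Y)=TC\big(THH(\F_p)\otimes\Sigma^\infty_+Y;\Z_p\big).
\]

\begin{claim}\label{orbits}
$\mathcal T(Y)\simeq\Sigma^{-1}(H\Z\otimes\Sigma^\infty_+Y_{h\mathbb M})^\wedge_p$.
\end{claim}

\begin{proof}
Modulo $p$, the functor $TC$ preserves colimits of connective cyclotomic spectra \cite[\S2]{CMM}. So both sides are colimit preserving functors from $\mathbb M$-spaces to $p$-complete spectra. It suffices to show that $\mathcal T(\mathbb M)\simeq\Sigma^{-1}H\Z_p$, with trivial left action of $\mathbb M$.

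Now $\mathcal T(\mathbb M)$ is the summand of $TC(R;\Z_p)$, $R=\F_p[s]$, belonging to the degrees $1,p,p^2,\dots$. The group $TC_n(R;\Z/p)$ is an extension of the kernel of $1-C^{-1}\colon\Omega^n_R\to\Omega^n_R/d\Omega^{n-1}_R$ by the cokernel of the same map for $n+1$, where $C^{-1}$ is the inverse Cartier operator \cite{CMM}. In our degrees, this map is bijective for $n\ge1$, and injective with cokernel $\F_p$ for $n=0$. Hence $\mathcal T(\mathbb M)\simeq\Sigma^{-1}H\Z_p$. An action on this spectrum is determined by its effect on $\pi_{-1}$. The map $z\mapsto z^p$ acts through the Frobenius of $R$, which is the identity on $TC_{-1}(R;\Z_p)$, the Frobenius coinvariants of the Witt vectors of $R$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{charp}]
The map $\F_pV^+\to\F_p[C_r][t]$ is a split surjection with nilpotent kernel, and $\F_p[C_r]$ is regular. The relative $K$-groups have bounded $p$-power exponent, and agree with the relative $TC$-groups \cite{Mc}, \cite{GH}. Hence $N_2(\F_pV^+)$ is a torsion subgroup of $\pi_2\mathcal T(Y)$, with $Y$ as in \eqref{loops}. Put $X=Y_{h\mathbb M}$, and take homology with coefficients in $\Z_{(p)}$. By Claim \ref{orbits}, $\pi_2\mathcal T(Y)$ is an extension of a torsion-free group by $\mathrm{Ext}(\Z/p^\infty,H_3(X))$. So it suffices to prove $qH_3(X)=0$.

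The monoid $\mathbb M$ is freely generated over $\mathbb T$ by its component of degree $p$. It follows that $X$ is a graph of spaces. There is a vertex for each class $[\gamma]$, with space $B(C(\gamma)/\langle\gamma\rangle)$. There is an edge from $[\gamma]$ to $[\gamma^p]$, with space $B(C(\gamma)/\langle\gamma^p\rangle)$, attached by the projection at the first end and by the inclusion at the second. Let $X'\to X$ be the corresponding graph of spaces with the groups $C(\gamma)$ in place of these quotients.

\smallskip
\noindent\emph{The map $H_3(X')\to H_3(X)$ is zero.} Each component of $X'$ is equivalent to the telescope of the spaces $BC(\gamma^{p^k})$. This is $BV$, since $\gamma^{p^k}$ is central for large $k$. By the Wang sequence, $H_3(C_q)\to H_3(V)$ is onto. So we need only show that $BC_q\to B(V/\langle z\rangle)\to X$ is null-homotopic when $z$ is central of positive degree.

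Let $g$ generate $C_q$ and put $\gamma=gz$, so that $\gamma^q=z^q$. Consider the map from $B(\langle\gamma\rangle/\langle\gamma^q\rangle)$ to the vertex space at $[z^q]$. Sliding it along the edges down to $[z]$ gives the map in question. Sliding it down to $[\gamma]$ gives a constant map.

\smallskip
\noindent\emph{The group $H_3(X,X')$ is annihilated by $q$.} Over each vertex and edge space, $X'\to X$ is an oriented circle bundle. The projection attaching an edge has degree $p$ on the fibers, and the inclusion has degree one. We apply the Thom isomorphism and the Mayer-Vietoris sequence. The map $[\gamma]\mapsto p[\gamma]-[\gamma^p]$ on relative $H_2$ is injective. Hence $H_3(X,X')$ is generated by elements $(\gamma,h)$, additive in $h\in C(\gamma)$, which satisfy
\[
(\gamma,\gamma)=0,\qquad p\,(\gamma,h)=(\gamma^p,h).
\]
To show $q(\gamma,h)=0$, we may replace $h$ by a power prime to $p$. So assume that $\langle\gamma\rangle$ has $p$-power index in $A=\langle\gamma,h\rangle$. Then $A=A_0\times\langle\tau\rangle$ with $A_0\le C_q$ and $\gamma\in A_0\tau^{p^k}$ for some $k$. Every $\tau'\in A_0\tau$ satisfies $(\tau')^{qp^k}=\gamma^q$, so $(\gamma^q,\tau')=qp^k(\tau',\tau')=0$. These $\tau'$ generate $A$, and therefore $q(\gamma,h)=(\gamma^q,h)=0$.
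\end{proof}

\begin{theorem}\label{upper}
For $i=0,1$, we have $\delta(G)\,NK_i(\Z G,\alpha)=0$.
\end{theorem}

\begin{proof}
Let $p^n>1$ be the order of a Sylow $p$-subgroup of $G$. Let $\bar V=V/\langle t^d\rangle$, where $d$ is the order of $\alpha$. Take $W=\Z_p[\mu_r]$, with $r$ the part of $|\bar V|$ prime to $p$. By Lemma \ref{coeff}, it suffices to show $p^{n-1}N_i(WV^+)=0$.

\smallskip
\noindent\emph{Step 1: reduction to $p$-groups.} By the Witt-Berman theorem \cite[\S12.6]{Se}, some integer prime to $p$ is induced from subgroups $C\times P$ of $\bar V$, with $P$ a $p$-group and $C$ cyclic of order prime to $p$. The preimage in $V$ of such a subgroup has the form $C'\times(P'\rtimes\Z)$, with $\Z$ acting through a $p$-group. The ring $WC'$ is a product of copies of $W$. By Lemma \ref{ind}, we may assume that $|G|=p^n$ and that $\alpha$ has $p$-power order. We proceed by induction on $n$.

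\smallskip
\noindent\emph{Step 2: $G$ is not cyclic.} Let $\mathcal J$ be the additive span of the characters of the finite $V$-sets on which $G$ has no fixed point. The isotropy groups of such sets meet $G$ in proper subgroups. So by Lemma \ref{ind} and the induction hypothesis, it is enough to show $p\in\mathcal J$.

A collineation of a finite projective plane fixes as many points as lines. Hence any affine action on $\F_p^2$ gives an identity of permutation characters
\[
[\text{lines}]+1=[\text{points}]+[\text{directions}].
\]
Apply this to an $\alpha$-invariant quotient $\F_p^2$ of $G$, with $G$ acting by translations and $t$ by $\alpha$. We get $[\text{directions}]-1\in\mathcal J$. If $\alpha$ is trivial on this quotient, we are done. Otherwise we have shown that $\mathcal J$ contains the character $\lambda$ of $V/(G\rtimes p\Z)$.

In that case, choose an $\alpha$-invariant surjection $\chi\colon G\to\F_p$, and let $gt^m$ act on $\F_p^2$ as translation by $(\chi(g),m)$. The lines preserved by $G$ contribute $\lambda$, and the identity now gives $p\equiv\lambda$ modulo $\mathcal J$.

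\smallskip
\noindent\emph{Step 3: $G=\langle g\rangle$ is cyclic.} Let $V_k=C_{p^k}\rtimes\Z$ be the quotients of $V$. We first observe that, for $0\le k<n$,
\begin{equation}\label{lift}
\begin{gathered}
\text{every element of $N_{i+1}(W/p\,[V_k^+])$ lifts to an element}\\
\text{of $N_{i+1}(W/p^{n-k}[V_k^+])$ which is annihilated by $p^{n-1}$.}
\end{gathered}
\end{equation}
For $i=1$ this follows from Propositions \ref{red} and \ref{charp}, since $W$ is a direct factor of $\Z_pC_r$. For $i=0$, the element is represented by a unit $1+(g-1)b$. A lift $u$ of the same form satisfies $u^{p^k}\equiv1$ modulo $p$, and so $u^{p^{n-1}}=1$.

For $k<l\le n$, apply \eqref{MV} to two ideals of $WV_l^+$: the kernel of the map to $WV_k^+$, and the ideal generated by the sum of the elements of $\ker(V_l\to V_k)$. We obtain
\[
\partial_{l,k}\colon N_{i+1}(W/p^{l-k}[V_k^+])\to N_i(WV_l^+),
\]
and these maps are compatible as $l$ varies. For $l=k+1$, the quotient by the second ideal is a twisted polynomial ring over the regular ring $W[\mu_{p^{k+1}}]$. Hence the image of $\partial_{k+1,k}$ is the kernel of $N_i(WV_{k+1}^+)\to N_i(WV_k^+)$.

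Suppose $x\in N_i(WV^+)$ vanishes in $N_i(WV_k^+)$; this is automatic for $k=0$. By \eqref{lift}, there is a $y$ with $p^{n-1}y=0$ such that $x-\partial_{n,k}y$ vanishes in $N_i(WV_{k+1}^+)$. After $n$ such steps we conclude that $p^{n-1}x=0$.
\end{proof}

\section{A lower bound for the exponent}

Let $B=\Z V^+$ and $\sigma=\sum_{g\in G}g$. Applying \eqref{MV} to $\sigma B$ and to the kernel of the augmentation $B\to\Z[t]$ gives
\[
\partial\colon NK_{i+1}(\Z/|G|)\to NK_i(\Z G,\alpha).
\]
This is an analogue of the Swan map $(\Z/|G|)^\times\to\tilde K_0(\Z G)$. Our treatment is modelled on the work of Ullom \cite{Ul} and Taylor \cite{Ta} on that map, and on the calculations of $SK_1$ in \cite{ADOS}, \cite{Ol}. We need two properties of $\partial$.

\smallskip
\noindent(S1) Write the image of $s$ under $NK_2(\Z/|G|)\to K_1(\Z[t],|G|)$ as a matrix $1+|G|X$. Then $\partial s$ is the class of $1+\sigma X$. It follows that, for $\alpha=1$, passing to a quotient or restricting to a subgroup $H$ takes $\partial s$ to $\partial(s\bmod|H|)$. (For a subgroup, note that the all-ones matrix of size $[G:H]$ is conjugate over $\Z$ to a triangular matrix with diagonal $[G:H],0,\dots,0$.) It also follows that, if $\alpha^d=1$, restriction to $G\times\langle t^d\rangle$ corresponds to the transfer from $\Z/|G|[t]$ to $\Z/|G|[t^d]$.

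\smallskip
\noindent(S2) Call $\tilde s\in N_{i+1}(\Z[t]/t^\ell)$ a \emph{lift} of $s$ if the two elements agree over $\Z/|G|[t]/t^\ell$. Suppose $\partial s=0$, so that $s$ comes from some $y\in N_{i+1}(B/\sigma)$. By \eqref{MV} for the ring $B/t^\ell$, there is an $x\in N_{i+1}(B/t^\ell)$ which augments to $\tilde s$ and agrees with $y$ over $B/(\sigma,t^\ell)$.

\begin{proposition}\label{lower0}
The exponent of $NK_0(\Z G,\alpha)$ is a multiple of $\delta(G)$.
\end{proposition}

\begin{proof}
Let $\alpha^d=1$, and consider the unit $u=1+(\rad|G|)t^d$ of $\Z/|G|[t]$. Suppose $k\,\partial u=0$. Apply (S2) to $u^k$, with $\ell=d+1$ and $\tilde s=1+k(\rad|G|)t^d$. Since $N_1(\Q\otimes B/\sigma)=0$, the resulting $x$ satisfies
\[
\log x=\frac{k\rad|G|}{|G|}\,[\sigma t^d].
\]
The coefficient of the central element $t^d$ is $k/\delta(G)$, and this is an integer by Section \ref{log}.
\end{proof}

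\subsection{Coordinates on $K_2$.}
Let $H$ be a finite group. For $g\in H$, $m\ge1$, and $h$ either equal to $t$ or an element of $H$ commuting with $g$, we have the element
\begin{equation}\label{gens}
\{1-gt^m,h\}:=\langle gt^mh^{-1},h\rangle\in K_2(\Z H[[t]]).
\end{equation}

\begin{lemma}\label{gen}
The elements \eqref{gens} generate $N_2(\Z H[t]/t^\ell)$.
\end{lemma}

\begin{proof}
By induction, it suffices to treat the kernel of the map on $K_2$ induced by dividing $B=\Z H[t]/t^{m+1}$ by $I=(t^m)$. We have $HH_1(B,I)\cong HH_1(\Z H)\oplus HH_0(\Z H)$. This is generated by the cycles $gh^{-1}t^m\otimes h$ with $g,h\in H$ commuting, and the cycles $gt^m\otimes t$. Moreover $\langle at^m,bt^m\rangle=\langle abt^{2m-1},t\rangle$ for $a,b\in\Z H$, and the right side is additive in $ab$. Now apply Lemma \ref{sq}.
\end{proof}

Put $e_m=\{1-t^m,t\}$ and $\eta_m=\{1-t^m,-1\}$. Since $K_2(\Z[[t]])$ injects into $K_2(\Z((t)))$, we can calculate with these as with Steinberg symbols. Thus $me_m=0$. Geller and Roberts \cite{GR} showed that $N_2(\Z[t]/t^\ell)\cong\bigoplus_{m\le\ell}\Z/m$. By Lemma \ref{gen} and a comparison of orders, we get coordinates
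\[
c_m\colon N_2(\Z[t]/t^\ell)\to\Z/m\qquad(m\le\ell)
\]
dual to the $e_m$. From $\eta_{2m}-\eta_m=\{1+t^m,t^m\}=me_{2m}$ we deduce
\begin{equation}\label{eta}
c_M(\eta_m)=\begin{cases}M/2,&M/m\in\{2,4,8,\dots\},\\0,&\text{otherwise.}\end{cases}
\end{equation}

A $\Z H$-lattice $L$ gives a homomorphism $\Z H\to\mathrm{End}(L)$, and hence a map $\tr_L\colon N_2(\Z H[t]/t^\ell)\to N_2(\Z[t]/t^\ell)$, additive in exact sequences. When $M$ is a power of $p$, the coordinate $c_M$ can be computed over $\Z_{(p)}$ \cite{W1}. So by Swan's theorem, $c_M\circ\tr_L$ depends only on the character of $L$.

Consider a generator \eqref{gens}, and let $r$ be the order of $g$. If $h=t$, put $A=\langle g\rangle$ and $f=a=1$. Otherwise put $A=\langle g,h\rangle$ and $f=[A:\langle g\rangle]$, write $h^f=g^i$, and put $a=-im$. Then
\begin{equation}\label{tr}
\tr_{\Z A}\{1-gt^m,h\}=a\,e_{mr}+(f-1)\,\eta_{mr}.
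\end{equation}
For $h=t$ this is the projection formula. For $h\in H$, the transfer to $\langle g\rangle$ is $\{1-gt^m,(-1)^{f-1}g^i\}$, and we use $\{1-gt^m,g\}=-m\{1-gt^m,t\}$.

\subsection{Two congruences.}
Let $H$ be a $p$-group of order $pQ$, with $Q\ge p$. Let $\rho$ be its regular character, and put
\[
\theta(h)=\rho(h^p)/p,\qquad \kappa(H)=\langle\theta,1\rangle=\#\{h\in H:h^p=1\}/p .
\]
We recall a classical fact, due to Kulakoff for odd $p$ and to Alperin, Feit and Thompson for $p=2$. For a non-trivial $p$-group $K$, the integer $\kappa(K)$ is prime to $p$ exactly when $K$ is cyclic, or is a dihedral, semidihedral or quaternion $2$-group of order at least $8$. Consider the condition
\begin{equation*}
\begin{gathered}
\text{$p$ is odd and $H$ is not cyclic, or}\\
\text{$p=2$ and $H$ has no cyclic subgroup of index $\le2$.}
\end{gathered}\tag{$*$}
\end{equation*}

\begin{lemma}
The function $\theta$ is the character of a virtual $\Q H$-module. If $(*)$ holds, then so is $\theta/p$.
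\end{lemma}

\begin{proof}
As $\theta$ is rational valued, we need only check that the multiplicity of each irreducible character $\chi$ is divisible by its Schur index. This index divides $\chi(1)$; it is $1$ for odd $p$ and at most $2$ for $p=2$.

Write $\chi=\Ind_K^H\lambda$ with $\lambda$ linear. Then $\langle\theta,\chi\rangle=\chi(1)S/p$, where $S$ is the sum of the $\lambda(k)$ over those $k\in K$ with $k^p=1$. On this set, $\lambda$ takes all non-trivial $p$-th roots of unity equally often. So
\[
(p-1)S/p=\#\{k\in\ker\lambda:k^p=1\}-\kappa(K).
\]
Thus $p\mid S$, which proves the first statement. If $p\mid\kappa(K)$, then $\ker\lambda\ne1$ and $p^2\mid S$, as the second statement requires. If $p\nmid\kappa(K)$, then $(*)$ gives $K\neq H$, which settles the case of odd $p$. For $p=2$, either $K$ is cyclic and $4\mid\chi(1)$, or $\lambda^2=1$ and the Schur index is $1$.
\end{proof}

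\begin{proposition}\label{cong}
Let $s\in NK_2(\Z/pQ)$ satisfy $(Q/p)\,\partial s=0$ in $NK_1(\Z H)$, and let $\tilde s$ be a lift of $s$, with $\ell=p^2Q$.
\begin{enumerate}
\item We have $c_{pM}(\tilde s)\equiv\kappa(H)\,c_M(\tilde s)\pmod p$ for $M=pQ$. The same is true for $M=Q$, unless $H$ is a cyclic $2$-group.
\item If $(*)$ holds, then $c_Q(\tilde s)\equiv0\pmod p$.
\end{enumerate}
\end{proposition}

\begin{proof}
We claim that, in the respective cases, every $x\in N_2(\Z H[t]/t^\ell)$ satisfies
\begin{align}
c_{pM}(\tr_\rho x)&\equiv c_M(\tr_\theta x)\pmod Q,\label{first}\\
c_Q(\tr_\rho x)&\equiv p\,c_{Q/p}(\tr_{\theta/p}x)\pmod Q.\label{second}
\end{align}
Assuming this, take the $x$ provided by (S2) for the element $(Q/p)s$ and its lift $(Q/p)\tilde s$. For any lattice $L$, the quotient $L/L^H$ is a module over $\Z H/\sigma$. So $\tr_{L/L^H}x$ comes from $NK_2(\Z)=0$, and $\tr_Lx=\mathrm{rank}(L^H)(Q/p)\tilde s$. Substituting in \eqref{first} gives (1). Substituting in \eqref{second} gives (2), because the right side vanishes.

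It remains to check the claim on a generator \eqref{gens}, and we use the notation of \eqref{tr}. If $A$ is trivial, then $\tr_\rho$, $\tr_\theta$ and $\tr_{\theta/p}$ multiply by $pQ$, $Q$ and $Q/p$, and all terms vanish. Otherwise let $k=[H:A]$, and let $\Omega\le A$ be the subgroup of elements of order dividing $p$. Then
\[
\rho|_A=k\,[\Z A],\qquad\theta|_A=k'\,[\Z[A/\Omega]],
\]
where $k'=k$ if $A$ is cyclic, and $k'=pk$ if not. Under $(*)$ we have $p\mid k'$. We apply \eqref{tr} to $A$ and to $A/\Omega\cong A^p$, and compare the two kinds of terms separately.

\smallskip
\noindent\emph{The terms in $e$.} If $g=1$ there are none. If $g\ne1$, passing to $A/\Omega$ replaces $(r,f,a)$ by $(r/p,f,a)$ when $A$ is cyclic, and by $(r/p,f/p,a/p)$ when it is not. So $\tr_\rho x$, $\tr_\theta x$ and $\tr_{\theta/p}x$ have the terms $ka\,e_{mr}$, $ka\,e_{mr/p}$ and $(ka/p)\,e_{mr/p}$. These satisfy both congruences.

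\smallskip
\noindent\emph{The terms in $\eta$.} By \eqref{eta}, these matter only when $p=2$. They contribute nothing to the left side of \eqref{first}. They contribute nothing to its right side if $M=2Q$, or if $k'$ is even; and $k'$ is even when $H$ is not cyclic.

For \eqref{second}, suppose first that $A\ne H$. Then $(*)$ implies that $k$ and $k'/2$ are even, so neither side receives a contribution. If $A=H$, then $(*)$ gives $4\mid f$. The two contributions are then $c_Q(\eta_{mr})$ and $2c_{Q/2}(\eta_{mr/2})$, which agree by \eqref{eta}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exp}]
Let $H$ be a Sylow $p$-subgroup of $G$, of order $pQ\ge p^2$. In view of Theorem \ref{upper} and Proposition \ref{lower0}, we only need an element of $NK_1(\Z G,\alpha)$ whose order is divisible by $Q$.

Let $\alpha^d=1$ and $M=pQ$, and consider
\[
\{1-pt^{dM},t\}\in NK_2(\Z/pQ)\subset NK_2(\Z/|G|).
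\]
Apply $\partial$, restrict to $H\times\langle t^d\rangle$, and rename $t^d$ as $t$. By (S1) we obtain $\partial s$, where $s=\{1-pt^M,(-1)^{d-1}t\}$. The same symbol defines a lift $\tilde s$. We have $1-pT=\prod_{j\ge1}(1-T^j)^{n_j}$, with $n_1=p$ and $n_p=p^{p-1}-1$. By \eqref{eta}, the sign does not affect $c_M$ or $c_{pM}$ modulo $p$. Hence $c_M(\tilde s)\equiv0$ and $c_{pM}(\tilde s)\equiv-1\pmod p$. Proposition \ref{cong}(1) now shows that $(Q/p)\,\partial s\ne0$.
\end{proof}

\section{Computing the Bass Nil-groups}

In this section we prove Theorem \ref{iso}. Let $P$ be a Sylow $p$-subgroup of $G$, of order $p^n$. By Theorem \ref{exp} and \cite[Theorem C]{LPW}, we must find one summand $\Z/Q$ of $NK_1(\Z G)$ for each $Q=p,\dots,p^{n-1}$. The summand with $Q=p^{n-1}$ exists by Theorem \ref{exp}, which settles the case $n\le2$. The three propositions below supply the remaining summands, and so complete the proof.

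We use the following observation. If $Qy=0$, and $y$ maps to an element of order $Q$ in some group of exponent $Q$, then $y$ generates a summand $\Z/Q$.

\begin{proposition}
Let $1<Q<p^n$ be a power of $p$. Suppose that $p$ is odd, or that $Q\ge4$ and $P$ has a subquotient $C_2^3$, $D_4$ or $Q_8$. Then $\Z/Q$ is a summand of $NK_1(\Z G)$.
\end{proposition}

\begin{proof}
Let $g$ generate $C_Q$. Since $g-1$ is nilpotent modulo $p^n$, we can form
\[
s=\tr_{\Z C_Q}\{1-(g-1)t,\,g\}\in NK_2(\Z/p^n).
\]
The same formula defines a lift $\tilde s$. Both are annihilated by $Q$, because $g^Q=1$. In particular $p\mid c_{pQ}(\tilde s)$.

Write $1-(g-1)t$ as $(1-gt)(1-t)^{-1}$ times a product of powers of units $1-g^jt^m$ with $m\ge2$, and apply \eqref{tr}. The first factor contributes $-e_Q$. A factor with $m\geq2$ can contribute a multiple of $e_Q$ only when $p\mid m$, and the coefficient is then a multiple of $m$. The terms in $\eta$ do not affect $c_Q$ modulo $p$, since $Q\ne2$. Thus $c_Q(\tilde s)\equiv-1\pmod p$.

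Choose a subquotient $H$ of $P$ of order $pQ$. If $p=2$, choose it so that it still has a subquotient $C_2^3$, $D_4$ or $Q_8$. This rules out the cyclic group, the group $C_Q\times C_2$, and the modular group. The only other $2$-groups with a cyclic subgroup of index two are dihedral, semidihedral or quaternion. So for every $p$, either $(*)$ holds or $p\nmid\kappa(H)$. In both cases Proposition \ref{cong} shows that $\partial s$ has order $Q$ in $NK_1(\Z H)$. The latter group has exponent $Q$ by Theorem \ref{upper}. By (S1), the element $\partial s\in NK_1(\Z G)$ generates the desired summand.
\end{proof}

\begin{proposition}
If $G$ has a subquotient $H$ isomorphic to $C_2^3$, $D_4$ or $Q_8$, then $\Z/2$ is a summand of $NK_1(\Z G)$.
\end{proposition}

\begin{proof}
Let $\omega$ be a primitive cube root of unity, and $R=\Z[\omega]$. We use the following facts from \cite[Chapters 3 and 14]{Ol} (see also \cite{ADOS}). The group $SK_1(RH)_{(2)}$ is naturally the cokernel of the map $K_2^c(\Z_2[\omega]H)\to\{\pm1\}^{\mathrm{Irr}(H)}$ given by Hilbert symbols. It is non-zero for each of our three groups, whereas $SK_1(RC_4)=0$.

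A two-dimensional character of $H$ is induced from $C_4$, so its factor $\{\pm1\}$ dies in the cokernel. The factors belonging to linear characters are permuted transitively by the automorphisms $h\mapsto\chi(h)h$ of $RH$. Hence the factor belonging to the trivial character survives.

Now take $s=\{1+2t,-1\}\in NK_2(\Z/2^n)$, so that $2\,\partial s=0$. Pass to $H$ by (S1), and substitute $t=\omega$. The image of $\partial s$ lies in the factor belonging to the trivial character, and is the Hilbert symbol
\[
(1+2\omega,-1)_{\Q_2(\omega)}=(3,-1)_{\Q_2}=-1 .
\]
So it is a non-zero element of a group of exponent two.
\end{proof}

\begin{proposition}
Suppose that $p=2$ and $P=\langle g\rangle$ is cyclic of order $2q$. Then $\Z/Q$ is a summand of $NK_1(\Z G)$ for each $Q=2,4,\dots,q/2$.
\end{proposition}

\begin{proof}
By Burnside's transfer theorem, $G$ retracts onto $P$, so we may assume $G=P$. Put $x=g-1$. The ideals $(g^q-1)$ and $(g^q+1)$ give a boundary map
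\[
\partial'\colon NK_2(\F_2[x]/x^q)\to NK_1(\Z P).
\]
Let $e=q/Q$ and $y=\langle x^{e-1}t,x\rangle$. Then $Qy=\langle x^{q-1}t^Q,x\rangle$. This is the image of $\langle(1+g+\dots+g^{q-1})t^Q,g-1\rangle\in NK_2(\Z C_q)$, and so $Q\,\partial'y=0$.

Next consider the quotient $\Lambda=\Z[g]/\big((g^{q/2}+1)(g^q+1)\big)$ of $\Z P$. Dividing $\Lambda$ by either factor gives a regular ring. Hence \eqref{MV} gives $NK_1(\Lambda)\cong NK_2(\F_2[x]/x^{q/2})$, and the image of $\partial'y$ corresponds to $y$. It remains to find a homomorphism $NK_2(\F_2[x]/x^{q/2})\to\Z/Q$ which sends $y$ to a generator.

Let $S=\Z/Q[x,t]/x^{q/2}$. As $Q$ divides $q/2$, the module $\Omega^2_S$ is free on $dx\wedge dt$. Consider
\[
d\log\colon K_2(S)\to\Omega^2_S,\qquad\langle a,b\rangle\mapsto-(1-ab)^{-1}da\wedge db,
\]
and let $\tau\colon K_2(S)\to\Z/Q$ be its coefficient of $x^{q/2-1}t^{Q/2-1}dx\wedge dt$. On exact forms, this coefficient is a multiple of $Q/2$.

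The map $K_2(S)\to K_2(S/2)$ is onto, and its kernel is generated by the symbols $\langle2a,b\rangle$ \cite[III.5.11]{W3}. We have
\[
d\log\langle2a,b\rangle=-2\,d\Big(\sum_{k\ge1}\frac{2^{k-1}}k\,a^kb^{k-1}db\Big).
\]
So $\tau$ vanishes on the kernel, and descends to $K_2(S/2)$. Finally, $d\log y=(1-x^et)^{-1}x^{e-1}dx\wedge dt$, and therefore $\tau(y)=1$.
\end{proof}

\begin{thebibliography}{ADOS}

\bibitem[ADOS]{ADOS} R. Alperin, R. K. Dennis, R. Oliver, M. Stein, \emph{$SK_1$ of finite abelian groups II}, Invent. Math. 87 (1987).

\bibitem[BLR]{BLR} A. Bartels, W. L\"uck, H. Reich, \emph{The $K$-theoretic Farrell-Jones conjecture for hyperbolic groups}, Invent. Math. 172 (2008).

\bibitem[BFJP]{BFJP} E. Berkove, F. T. Farrell, D. Juan-Pineda, K. Pearson, \emph{The Farrell-Jones isomorphism conjecture for finite covolume hyperbolic actions and the algebraic $K$-theory of Bianchi groups}, Trans. Amer. Math. Soc. 352 (2000).

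\bibitem[CPT]{CPT} T. Chinburg, G. Pappas, M. J. Taylor, \emph{The Nil $K$-groups of finite groups}, with an appendix by M. Morrow, arXiv:2609.13908.

\bibitem[CMM]{CMM} D. Clausen, A. Mathew, M. Morrow, \emph{$K$-theory and topological cyclic homology of henselian pairs}, J. Amer. Math. Soc. 34 (2021).

\bibitem[CP]{CP} F. Connolly, S. Prassidis, \emph{On the exponent of the $NK_0$-groups of virtually infinite cyclic groups}, Canad. Math. Bull. 45 (2002).

\bibitem[CR]{CR} C. Curtis, I. Reiner, \emph{Methods of representation theory II}, Wiley, 1987.

\bibitem[DKR]{DKR} J. Davis, Q. Khan, A. Ranicki, \emph{Algebraic $K$-theory over the infinite dihedral group: an algebraic approach}, Algebr. Geom. Topol. 11 (2011).

\bibitem[DQR]{DQR} J. Davis, F. Quinn, H. Reich, \emph{Algebraic $K$-theory over the infinite dihedral group: a controlled topology approach}, J. Topol. 4 (2011).

\bibitem[FH]{FH} F. T. Farrell, W.-C. Hsiang, \emph{A formula for $K_1R_\alpha[T]$}, Proc. Sympos. Pure Math. 17 (1970).

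\bibitem[FJ]{FJ} F. T. Farrell, L. E. Jones, \emph{Isomorphism conjectures in algebraic $K$-theory}, J. Amer. Math. Soc. 6 (1993).

\bibitem[GH]{GH} T. Geisser, L. Hesselholt, \emph{On the relative and birelative algebraic $K$-theory of rings of finite characteristic}, J. Amer. Math. Soc. 24 (2011).

\bibitem[GR]{GR} S. Geller, L. Roberts, \emph{$K_2$ of some truncated polynomial rings}, Lecture Notes in Math. 734 (1979).

\bibitem[HL]{HL} I. Hambleton, W. L\"uck, \emph{Induction and computation of Bass Nil groups for finite groups}, Pure Appl. Math. Q. 8 (2012).

\bibitem[Ha]{Ha} D. Harmon, \emph{$NK_1$ of finite groups}, Proc. Amer. Math. Soc. 100 (1987).

\bibitem[HN]{HN} L. Hesselholt, T. Nikolaus, \emph{Topological cyclic homology}, arXiv:1905.08984.

\bibitem[JR]{JR} D. Juan-Pineda, R. Ramos, \emph{On the vanishing of twisted nil groups}, J. K-Theory 3 (2009).

\bibitem[Ka]{Ka} C. Kassel, \emph{$K$-th\'eorie relative d'un id\'eal bilat\`ere de carr\'e nul}, Lecture Notes in Math. 854 (1981).

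\bibitem[LMO]{LMO} J.-F. Lafont, B. Magurn, I. Ortiz, \emph{Lower algebraic $K$-theory of certain reflection groups}, arXiv:0904.0054.

\bibitem[LO1]{LO1} J.-F. Lafont, I. Ortiz, \emph{Relative hyperbolicity, classifying spaces, and lower algebraic $K$-theory}, Topology 46 (2007).

\bibitem[LO2]{LO2} J.-F. Lafont, I. Ortiz, \emph{Lower algebraic $K$-theory of hyperbolic 3-simplex reflection groups}, Comment. Math. Helv. 84 (2009).

\bibitem[LPW]{LPW} J.-F. Lafont, S. Prassidis, K. Wang, \emph{Revisiting Farrell's nonfiniteness of Nil}, arXiv:1403.6981.

\bibitem[LM]{LM} A. Lindenstrauss, R. McCarthy, \emph{On the Taylor tower of relative $K$-theory}, Geom. Topol. 16 (2012).

\bibitem[McC]{McC} J. McCandless, \emph{On curves in $K$-theory and $TR$}, J. Eur. Math. Soc. 26 (2024).

\bibitem[Mc]{Mc} R. McCarthy, \emph{Relative algebraic $K$-theory and topological cyclic homology}, Acta Math. 179 (1997).

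\bibitem[Mi]{Mi} J. Milnor, \emph{Introduction to algebraic $K$-theory}, Ann. of Math. Studies 72, 1971.

\bibitem[Ni]{Ni} J. Nicholson, \emph{Simple homotopy types of manifolds with abelian fundamental group}, arXiv:2612.00122.

\bibitem[NS]{NS} T. Nikolaus, P. Scholze, \emph{On topological cyclic homology}, Acta Math. 221 (2018).

\bibitem[Ol]{Ol} R. Oliver, \emph{Whitehead groups of finite groups}, London Math. Soc. Lecture Note Ser. 132, 1988.

\bibitem[Pe]{Pe} K. Pearson, \emph{Algebraic $K$-theory of two-dimensional crystallographic groups}, $K$-Theory 14 (1998).

\bibitem[Se]{Se} J.-P. Serre, \emph{Linear representations of finite groups}, Springer, 1977.

\bibitem[Ta]{Ta} M. J. Taylor, \emph{Locally free classgroups of groups of prime power order}, J. Algebra 50 (1978).

\bibitem[Ul]{Ul} S. Ullom, \emph{Nontrivial lower bounds for class groups of integral group rings}, Illinois J. Math. 20 (1976).

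\bibitem[W1]{W1} C. Weibel, \emph{Mayer-Vietoris sequences and module structures on $NK_*$}, Lecture Notes in Math. 854 (1981).

\bibitem[W2]{W2} C. Weibel, \emph{$NK_0$ and $NK_1$ of the groups $C_4$ and $D_4$}, Comment. Math. Helv. 84 (2009).

\bibitem[W3]{W3} C. Weibel, \emph{The $K$-book}, Grad. Stud. Math. 145, 2013.

\end{thebibliography}

\end{document}
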